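# The Agmon–Allegretto–Piepenbrink theorem on graphs without local finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer proved that a non-negative $p$-Schrödinger operator on an infinite, connected, locally finite graph has a positive harmonic function, and asked for which other graphs this is true. We replace local finiteness by a necessary and sufficient condition: the theorem holds on every infinite connected vertex set if and only if the graph contains no weighted star of an explicit type. We also show that it holds on the whole graph, for all weights and potentials, if and only if the graph has no rayless spanning tree. For fractional $p$-Laplacians on $\mathbb Z^N$ we find the sharp logarithmic threshold for the potential. All results hold for $1<p<\infty$ and allow sign-changing potentials.

## 1. Introduction

Let $X$ be a countable set. Let $b\colon X\times X\to[0,\infty)$ be symmetric, with zero diagonal and $\deg(x)=\sum_y b(x,y)<\infty$. Vertices $x,y$ are *neighbours* if $b(x,y)>0$. Fix $c\colon X\to\mathbb R$ and $p\in(1,\infty)$, and write
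$$q=p-1,\qquad t^{\langle q\rangle}=|t|^q\operatorname{sgn}t,\qquad d=\deg+c .$$
The energy and the $p$-Schrödinger operator are
$$h(\varphi)=\tfrac12\sum_{x,y}b(x,y)|\varphi(x)-\varphi(y)|^p+\sum_x c(x)|\varphi(x)|^p,$$
$$Hu(x)=\sum_y b(x,y)\big(u(x)-u(y)\big)^{\langle q\rangle}+c(x)u(x)^{\langle q\rangle}.$$
Here $Hu(x)$ is defined when $\sum_y b(x,y)|u(y)|^q<\infty$. We omit the customary vertex measure, which does not affect the sign of $Hu$.

A *domain* is an infinite connected set $V\subseteq X$, and $C_c(V)$ is the space of functions with finite support in $V$. A *positive supersolution on $V$* is a function $u$ with $u>0$ on $V$, $u=0$ off $V$, and $Hu\ge0$ on $V$. It is a *positive solution* if $Hu=0$ on $V$.

Suppose $h\ge0$ on $C_c(V)$. Then $h$ is *subcritical* on $V$ if $h(\varphi)\ge\sum w|\varphi|^p$ on $C_c(V)$ for some $w\ge0$ that is not identically zero on $V$. Otherwise $h$ is *critical*.

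We study the statement
$$\mathrm{AP}(V):\qquad h\ge0\text{ on }C_c(V)\iff\text{there is a positive solution on }V .$$
The implication "$\Leftarrow$" always holds.

### Previous results

Fischer [F1, Theorem 2.3] proved that $h\geq0$ is equivalent to the existence of a positive *super*solution, and that $\mathrm{AP}(V)$ holds on locally finite graphs. For $p=2$ see [HK, KPP]. A positive solution also exists when $h$ is critical [F2]. An infinite star shows that $\mathrm{AP}$ can fail [HK, F1].

In the remark after his theorem, Fischer asks for a characterisation of the graphs on which non-negativity implies the existence of a positive harmonic function, and he points to "star-like subgraphs". The locally finite theorem is the version quoted in [DKP], and I know of no improvement of it for $p\ne2$.

More is known in the linear case. Harris [H] and Veech [V] characterised the transient Markov chains that have an invariant measure. Their condition involves sums over all paths, so it is not explicit in the coefficients. Yang [Y] gave an explicit sufficient condition. In our notation it asks that for each $x$ there be a finite set $K$ with
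$$b(x,y)=o\Big(\sum_{z\in K}b(z,y)\Big)\quad\text{as $y\to\infty$ among the neighbours of $x$.}\tag{1.1}$$
See [T] for non-negative matrices, and [HKPS] for the different problem of bounded harmonic functions.

### New results

**Definition.** An *$H$-star with centre $x$* is a sequence $y_1,y_2,\dots$ of distinct neighbours of $x$ such that $d(x)>0$, all $d(y_k)>0$, and
$$\lim_{k\to\infty}\frac{b(x,y_k)^p}{d(y_k)^{p-1}}=0,\tag{S1}$$
$$\lim_{k\to\infty}\ \frac{b(x,y_k)}{d(y_k)}\,\limsup_{n\to\infty}\frac{b(y_k,y_n)}{b(x,y_n)}=0.\tag{S2}$$

The leaves $y_k$ may be adjacent to each other. Since $b(x,y_k)\to0$, every requirement except (S2) is automatic when $c\ge0$.

**Theorem 1.** *Let $b,c,p$ be arbitrary. Then $\mathrm{AP}(V)$ holds for every domain $V\subseteq X$ if and only if there is no $H$-star.*

A locally finite graph has no $H$-star, so this contains Fischer's theorem on positive solutions.

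**Corollary 2.** *Fix $b$ and $p$. Then $\mathrm{AP}(V)$ holds for every potential and every domain if and only if no vertex $x$ has a sequence of distinct neighbours $y_n$ with*
$$\sup_n\frac{b(y_k,y_n)}{b(x,y_n)}<\infty\quad\text{for every }k.\tag{1.2}$$
*In particular, this property of $b$ does not depend on $p$.*

The next theorem concerns the single domain $V=X$. A *ray* is a one-way infinite path without repeated vertices. A vertex $x$ *dominates* a ray if, after any finite set of vertices other than $x$ is deleted, the component of $x$ contains a tail of the ray.

**Theorem 3.** *Let $\Gamma$ be a countably infinite connected simple graph on $X$, and fix $p$. The following are equivalent.*

1. *$\mathrm{AP}(X)$ holds for every $b$ whose edge set is that of $\Gamma$, and for every $c$.*
2. *For every such $b$, and $c\equiv1$, there is a positive solution on $X$.*
3. *$\Gamma$ has no rayless spanning tree.*
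4. *$\Gamma$ has a ray that no vertex dominates.*

The equivalence of (3) and (4) is a theorem of Polat and Širáň: *a countable connected graph has a rayless spanning tree if and only if all its rays are dominated* (see [BK, Section 1]). This is the only non-textbook result that we use without proof.

Finally, let $X=\mathbb Z^N$ and $b(x,y)\asymp|x-y|^{-N-\alpha}$ for $x\neq y$, where $0<\alpha<p$. Put $D_0=\{|x|<2\}$. For $k\ge1$ put
$$D_k=\{2^k\le|x|<2^{k+1}\},\qquad \tilde D_k=D_{k-1}\cup D_k\cup D_{k+1},$$
$$\tilde\kappa_k=2^{k(\alpha-N)}\sum_{\tilde D_k}c_+,\qquad \kappa_k=2^{k\alpha}\min_{D_k}c_+ .$$

**Theorem 4.** *In this setting, assume $h\ge0$ on $C_c(\mathbb Z^N)$.*

*(a) If $\sum_k(1+\tilde\kappa_k)^{-1}=\infty$, there is a positive solution on $\mathbb Z^N$.*

*(b) If $\sum_k(1+\kappa_k)^{-1}<\infty$, there is a positive solution on $\mathbb Z^N$ if and only if $h$ is critical.*

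Thus $\mathrm{AP}(\mathbb Z^N)$ holds whenever $c(x)\le C|x|^{-\alpha}\log|x|$ for large $|x|$. If $h$ is subcritical and $c(x)\asymp|x|^{-\alpha}(\log|x|)^\gamma$ for large $|x|$, a positive solution exists exactly when $\gamma\le1$.

To my knowledge these statements are new even for $p=2$. For one arbitrary fixed triple $(b,c,V)$ we give sufficient conditions (Propositions 6 and 8), but we do not claim a characterisation.

## 2. Tools

For $a,t\ge0$ let $\Theta(a,t)=a^q-(a-t)^{\langle q\rangle}$. This function is continuous, and strictly increasing in $t$, with $\Theta(a,0)=0$ and $\Theta(a,a)=a^q$. For $u\ge0$,
$$Hu(x)=d(x)u(x)^q-\sum_y b(x,y)\,\Theta(u(x),u(y)).\tag{2.1}$$
We use three elementary bounds:
$$2^{-q}t^q-a^q\le\Theta(a,t)\le a^q+t^q,\tag{2.2}$$
$$\min(1,q)\,t\,a^{q-1}\le\Theta(a,t)\le p\,t\,a^{q-1}\qquad(0\le t\le a,\ a>0),\tag{2.3}$$
$$|\Theta(a,t)-t^q|\le\varepsilon t^q+C_\varepsilon a^q\qquad(\varepsilon>0).\tag{2.4}$$
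For (2.2), distinguish $t\le2a$ from $t>2a$. For (2.3), note that $1-(1-s)^q$ lies between $s$ and $qs$ for $s\in[0,1]$. The bound (2.4) follows from homogeneity, continuity and $\Theta(0,1)=1$.

**Harnack inequality.** If $u\ge0$ and $Hu(x)\ge0$, then (2.1) and (2.2) give
$$\sum_y b(x,y)u(y)^q\le M(x)u(x)^q,\qquad M=2^q(|d|+\deg).\tag{2.5}$$

**Touching principle.** Let $u,v\ge0$ satisfy $u(x)=v(x)$ and $Hu(x)\le Hv(x)$. If $u\le v$ at all neighbours of $x$, then $u=v$ at all neighbours of $x$. This is immediate from (2.1).

**Green's formula.** If $\psi$ has finite support and $Hu$ is defined on that support, the symmetry of $b$ gives
$$\sum\psi Hu=\tfrac12\sum_{x,y}b(x,y)(u(x)-u(y))^{\langle q\rangle}(\psi(x)-\psi(y))+\sum c\,u^{\langle q\rangle}\psi .$$
In particular $h(\varphi)=\sum\varphi H\varphi$. If $u$ is a positive solution on $V$ and $K\subset V$ is finite, this and (2.1) yield
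$$h(u1_K)=\sum_{x\in K}\sum_{y\in V\setminus K}b(x,y)\,u(x)\,\Theta(u(x),u(y)).\tag{2.6}$$

**Picone's inequality** (see [FS, F1]). By convexity,
$$\xi^p\le\mu^{-q}\zeta^p+(1-\mu)^{-q}|\xi-\zeta|^p\qquad(\xi,\zeta\ge0,\ 0<\mu<1).\tag{2.7}$$
Taking $\mu=t/a$ gives $(a-t)^q(\xi^p/a^q-\zeta^p/t^q)\le|\xi-\zeta|^p$ for $a>t>0$. Let $u$ be a positive supersolution on $V$, and apply Green's formula with $\psi=|\varphi|^p/u^q$ on $V$ and $\psi=0$ elsewhere. This gives
$$h(\varphi)\ge\sum_V\frac{Hu}{u^q}|\varphi|^p\qquad(\varphi\in C_c(V)).\tag{2.8}$$
This proves "$\Leftarrow$" in $\mathrm{AP}(V)$. It also shows that every positive supersolution is a solution when $h$ is critical.

The next lemma uses Martin's classical construction, a limit of normalised Green's functions. Without local finiteness, a pointwise limit of solutions need not be a solution, so the equality case of [F1, Lemma 3.2] is not available. Formula (2.9) identifies the defect.

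**Lemma 5.** *Let $V$ be a domain with $h\ge0$ on $C_c(V)$, and let $w_1,w_2,\dots$ be distinct vertices of $V$. After passing to a subsequence of $(w_n)$, there are functions $0\le u_n\in C_c(V)$, finite sets $L_n\uparrow V$ and a positive supersolution $u$ on $V$ such that:*

- *$Hu_n=0$ on $\operatorname{supp}u_n\setminus\{w_n\}$;*
- *$u_n\to u$ pointwise;*
- *for every $z\in V$,*
$$Hu(z)=\lim_{n\to\infty}\sum_{y\in V\setminus L_n}b(z,y)\,u_n(y)^q.\tag{2.9}$$

*Proof.* First, $h(\varphi)>0$ for $0\ne\varphi\in C_c(V)$. Otherwise $|\varphi|$ minimises $h$ on $C_c(V)$, so $H|\varphi|=0$ on $V$. But some vertex of $V$ lies outside $\operatorname{supp}\varphi$ and is adjacent to it, and there $H|\varphi|<0$. In particular, $d(z)=h(1_z)>0$ for $z\in V$.

Fix $o\in V$ and finite connected sets $K_n\uparrow V$ with $o,w_n\in K_n$. The functional $h(\varphi)-p\varphi(w_n)$ is coercive on $C_c(K_n)$ and does not increase under $\varphi\mapsto|\varphi|$. It therefore has a minimiser $g_n\ge0$, and $Hg_n=1_{w_n}$ on $K_n$. By (2.5), $g_n>0$ on $K_n$. Put $u_n=g_n/g_n(o)$.

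Applying (2.5) along a path from $o$ to $z$ shows that $u_n(z)$ is bounded above and away from zero for large $n$. Along a subsequence, $u_n\to u$ pointwise, with $u>0$ on $V$. By (2.5) and Fatou's lemma, $Hu$ is defined on $V$.

Fix finite sets $L_n\uparrow V$. Passing to a further subsequence of $(u_n,w_n)$ and relabelling, we may assume
$$\sum_{z,y\in L_n}b(z,y)\big|\Theta(u_n(z),u_n(y))-\Theta(u(z),u(y))\big|\le1/n .$$
For fixed $z\in V$ we have $Hu_n(z)=0$ for large $n$. Hence (2.1) gives
$$\sum_{y\in V\setminus L_n}b(z,y)\,\Theta(u_n(z),u_n(y))\longrightarrow Hu(z).$$
By (2.4), (2.5) and $\sum_{y\in V\setminus L_n}b(z,y)\to0$, we may replace $\Theta(u_n(z),u_n(y))$ by $u_n(y)^q$. This proves (2.9), and hence $Hu\ge0$. ∎

If $h$ is subcritical with weight $w$, the lemma applied to the potential $c-w$ gives a positive supersolution of $H$ that is not a solution.

## 3. Proof of Theorem 1

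### 3.1. A defect produces a star

The following proposition and Lemma 5 prove the "if" part of Theorem 1.

**Proposition 6.** *In Lemma 5, suppose $Hu(x)>0$ for some $x\in V$. Then $x$ is the centre of an $H$-star $(y_n)$ in $V$. It can be chosen so that $\sup_n b(z,y_n)/b(x,y_n)<\infty$ for every $z\in V$.*

*Proof.* Let $Y$ be the set of neighbours of $x$ in $V$. The space $Q=[0,\infty]^V$ is compact and metrisable. Define
$$r_y=\Big(\frac{b(z,y)}{b(x,y)}\Big)_{z\in V}\in Q\quad(y\in Y),\qquad \nu_n=\sum_{y\in Y\setminus L_n}b(x,y)\,u_n(y)^q\,\delta_{r_y}.$$
By (2.9), the total mass of $\nu_n$ tends to $Hu(x)>0$. So a subsequence converges weakly to a measure $\nu\ne0$. This measure is carried by
$$Z=\bigcap_j\overline{\{r_y:y\in Y\setminus L_j\}} .$$
Every point of $Z$ is the limit of $r_{y_n}$ for some sequence of distinct $y_n\in Y$.

The coordinate functions on $Q$ are non-negative and lower semicontinuous. By (2.9) and (2.1), therefore,
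$$\int\rho(z)\,d\nu(\rho)\le Hu(z)\le d(z)u(z)^q\qquad(z\in V).$$
Multiplying by $b(x,z)/d(z)$ and summing gives
$$\int\sum_{z\in V}\frac{b(x,z)}{d(z)}\rho(z)\,d\nu(\rho)\le\sum_z b(x,z)u(z)^q<\infty .$$
Hence some $\rho\in Z$ has all coordinates finite and satisfies $\sum_{z\in V} b(x,z)\rho(z)/d(z)<\infty$.

Choose distinct $y_n\in Y$ with $r_{y_n}\to\rho$. The last assertion of the proposition then holds. So does (S2), because $b(y_k,y_n)/b(x,y_n)\to\rho(y_k)$.

For (S1), let $y\in Y$. Since $Hu(y)\ge0$,
$$d(y)u(y)^q\ge b(x,y)\,\Theta(u(y),u(x)).$$
If $u(y)\le u(x)$, this gives $b(x,y)/d(y)\le1$. Otherwise (2.3) gives $b(x,y)/d(y)\le u(y)/(\min(1,q)u(x))$. In both cases
$$b(x,y)^p/d(y)^q\le b(x,y)\big(1+Cu(y)^q\big)$$
with $C$ independent of $y$. The right side is summable over $y$, which proves (S1). ∎

The last assertion of Proposition 6 shows that Yang's condition (1.1) implies $\mathrm{AP}(X)$ for every $p$, when $X$ is a domain.

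### 3.2. A star produces a counterexample

Let $(y_k)$ be an $H$-star with centre $x$. We construct a domain $V\subseteq\{x,y_1,y_2,\dots\}$ on which $h$ is subcritical and there is no positive solution.

Discard finitely many leaves so that all $\rho_k=\limsup_n b(y_k,y_n)/b(x,y_n)$ are finite. Put $R(x)=1$ and $R(y_k)=\rho_k+d(y_k)$. Then:

- $b(x,y_k)R(y_k)/d(y_k)\to0$, by (S2) and $b(x,y_k)\to0$;
- for each fixed $z\in\{x,y_1,y_2,\dots\}$, we have $b(z,y_n)\le R(z)b(x,y_n)$ for all large $n$.

**Step 1: choice of $V$.** Put $z_0=x$ and $h_0(\varphi)=h(\varphi)-\frac12d(x)|\varphi(x)|^p$. We choose distinct leaves $z_1,z_2,\dots$ inductively. Write $d_k=d(z_k)$, $R_k=R(z_k)$ and $U_0=1$. For $k\ge1$ write
$$b_k=b(x,z_k),\qquad K_k=\{z_0,\dots,z_{k-1}\},\qquad U_k=\max\{U_{k-1},(M(x)/b_k)^{1/q}\},$$
$$A_k=\sum_{j<k}R_jU_j^p,\qquad \eta_k=b_k\max\{U_{k-1},\,4pA_kb_k/d_k\}^q\ \ge b_k .$$
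At step $k\ge1$ we require:

1. $b(z_j,z_k)\le R_jb_k\le2^{-k}d_j$ for $0\le j<k$;
2. $b_kR_k/d_k\le2^{-k-3}$;
3. $A_k\eta_k\le2^{-k}$;
4. $h_0(\varphi)>0$ for all $0\neq\varphi\in C_c(K_{k+1})$.

The numbers $U_{k-1}$ and $A_k$ depend only on earlier choices. So (1)–(3) hold if $z_k$ is far enough along the star; for (3) we use (S1).

For (4), there is $\lambda>0$ with $h_0(\varphi)\ge\lambda\|\varphi\|_\infty^p$ on $C_c(K_k)$. For $k=1$ this holds because $d(x)>0$, and for $k>1$ it follows from the previous step.

Let $y\notin K_k$ be a leaf and put $B=\sum_{z\in K_k}b(z,y)$. Take $\varphi\in C_c(K_k)$, $s=\|\varphi\|_\infty$ and $t\in\mathbb R$. Using $|a-t|^p\ge|t|^p-p|a||t|^q$, we obtain
$$\begin{aligned}
h_0(\varphi+t1_y)&=h_0(\varphi)+d(y)|t|^p+\sum_{z\in K_k}b(z,y)\big(|\varphi(z)-t|^p-|\varphi(z)|^p-|t|^p\big)\\
&\ge(\lambda-B)s^p+d(y)|t|^p-pBs|t|^q\\
&\ge\big(\lambda-B-(pB)^p(2/d(y))^q\big)s^p+\tfrac12d(y)|t|^p .
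\end{aligned}$$
For the last line, distinguish whether or not $|t|\ge2pBs/d(y)$.

Far along the star we have $B\le b(x,y)\sum_{j<k}R_j$. By (S1), the coefficient of $s^p$ therefore tends to $\lambda$. So (4) can be met as well.

Let $V=\{z_0,z_1,\dots\}$. This is a domain, and
$$h(\varphi)\ge\tfrac12d(x)|\varphi(x)|^p\qquad(\varphi\in C_c(V)).\tag{3.1}$$

**Step 2: a tail estimate.** Suppose that $u$ is a positive solution on $V$, normalised by $u(x)=1$. Put $a_k=u(z_k)$, and for $k\geq1$ put
$$t_k=b_ka_k^q,\qquad T_k=\sum_{n\ge k}t_n .$$
By (2.5), $T_1\le M(x)$, and hence $a_k\le U_k$. We claim that
$$t_k\le\eta_k+2^{-k-1}T_{k+1}.\tag{3.2}$$

We may assume $t_k>\eta_k$. Then $a_k>U_{k-1}\ge a_j$ for $j<k$, and $a_k>4pA_kb_k/d_k$. In the equation $Hu(z_k)=0$, estimate the earlier vertices by (2.3) and the later ones by (2.2). With (1) this gives
$$\begin{aligned}
d_ka_k^q&\le p\,b_ka_k^{q-1}\sum_{j<k}R_jU_j+\sum_{n>k}R_kb_n(a_k^q+a_n^q)\\
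&\le\tfrac14d_ka_k^q+\tfrac12d_ka_k^q+R_kT_{k+1}.
\end{aligned}$$
Thus $t_k\le4(b_kR_k/d_k)T_{k+1}$, and (2) proves the claim.

Summing (3.2) gives $T_k\le\sum_{n\ge k}\eta_n+\frac12T_k$. Hence $T_k\le2\sum_{n\ge k}\eta_n$.

**Step 3: contradiction.** By (2.6), (2.2), (1), Step 2 and (3),
$$h(u1_{K_k})\le\sum_{j<k}R_jU_j\sum_{n\ge k}(b_nU_j^q+t_n)\le3A_k\sum_{n\ge k}\eta_n\le3\sum_{n\ge k}2^{-n}.$$
The last inequality uses that $A_n$ is increasing. The right side tends to $0$, while (3.1) gives $h(u1_{K_k})\ge d(x)/2$. This contradiction completes the proof of Theorem 1. ∎

### 3.3. Consequences

*Proof of Corollary 2.* After finitely many leaves are discarded, an $H$-star satisfies (1.2). Conversely, given (1.2), choose $c\ge0$ with $c(y_k)\ge\sup_n b(y_k,y_n)/b(x,y_n)$. Then $(y_k)$ is an $H$-star. Now apply Theorem 1. ∎

**Example.** On $\mathbb Z^N$ let $b(x,y)=\exp(-|x-y|_1^\beta)$ for $x\ne y$, with $\beta>0$. The underlying graph is complete.

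Fix $x$ and a sequence of distinct points $y_n\neq x$, and put $r_n=|y_n-x|_1$. Along a subsequence, each coordinate of $y_n-x$ has constant sign and non-decreasing modulus. Then for $n>k$,
$$\frac{b(y_k,y_n)}{b(x,y_n)}=\exp\big(r_n^\beta-(r_n-r_k)^\beta\big).$$
As $n\to\infty$ this tends to $\infty$, $e^{r_k}$ or $1$, according as $\beta>1$, $\beta=1$ or $\beta<1$. A subsequence of an $H$-star is an $H$-star, so Theorem 1 gives the following.

- If $\beta>1$, then $\mathrm{AP}(V)$ holds for every domain and every potential.
- If $\beta=1$, it holds for every domain if and only if $\sup c<\infty$.
- If $\beta<1$, it fails on some domain already for $c=0$.

## 4. Rays and the proof of Theorem 3

In this section, rays, components and domination refer to the graph induced on $V$.

**Lemma 7.** *In Lemma 5, let $S\subset V$ be finite and non-empty. Let $W$ be a component of $V\setminus S$ that contains only finitely many $w_n$, and let $v$ be a positive supersolution on $V$. Then, for large $n$,*
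$$u_n\le\Big(\max_S\frac{u_n}{v}\Big)v\quad\text{on }W\cup S .$$

*Proof.* Take $n$ with $w_n\notin W$, and let $\tau=\max_{W\cup S}u_n/v$. Suppose that $\tau>\max_Su_n/v$.

At any $z\in W$ where $\tau$ is attained, $u_n(z)>0$, so $Hu_n(z)=0\le H(\tau v)(z)$. All neighbours of $z$ in $V$ lie in $W\cup S$. By the touching principle, $\tau$ is attained at all of them. Following a path in $V$ from $z$ to $S$ gives a contradiction. ∎

Two rays are *inequivalent* if, for some finite $S$, they have tails in different components of $V\setminus S$.

**Proposition 8.** *Let $V$ be a domain with $h\ge0$ on $C_c(V)$.*

*(a) If some ray is not dominated by the centre of any $H$-star in $V$, there is a positive solution on $V$.*

*(b) If $h$ is subcritical, the solutions constructed from inequivalent undominated rays are not proportional.*

*(c) If $V$ contains no ray, there is a positive solution on $V$ if and only if $h$ is critical.*

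*Proof.* (a) Apply Lemma 5 with $(w_n)$ the given ray, and let $x\in V$. If $x$ dominates the ray, then $Hu(x)=0$ by Proposition 6.

Otherwise there is a finite non-empty $S\not\ni x$ such that the component of $x$ in $V\setminus S$ contains only finitely many $w_n$. Lemma 7 with $v=u$ shows that, for large $n$, $u_n\le2u$ at all neighbours of $x$. By (2.9),
$$Hu(x)\le2^q\lim_n\sum_{y\in V\setminus L_n}b(x,y)u(y)^q=0 .$$

(b) Suppose that both rays give the same solution $u$, up to a factor. Let the finite set $S$ separate their tails, and let $v$ be a positive supersolution that is not a solution.

Each component of $V\setminus S$ contains only finitely many vertices of at least one of the two rays. Passing to the limit in Lemma 7 therefore gives $u\le\tau v$ on $V$, where $\tau=\max_Su/v$. Equality holds at some vertex, so the touching principle gives $u=\tau v$ on $V$. This is a contradiction.

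(c) If $h$ is critical, Lemma 5 and (2.8) give a positive solution.

Suppose instead that $h$ is subcritical and $u$ is a positive solution. With $v$ as in (b), the function $g=u/v$ is not constant on $V$. So there are neighbours $x_0,x_1\in V$ with $g(x_0)<g(x_1)$.

If $g\le g(x_1)$ at all neighbours of $x_1$ in $V$, the touching principle would give $g(x_0)=g(x_1)$. Hence $x_1$ has a neighbour $x_2\in V$ with $g(x_1)<g(x_2)$. Iterating produces a ray, a contradiction. ∎

*Proof of Theorem 3.* The implication (1)⇒(2) is trivial, (3)⇒(4) is the theorem of Polat and Širáň, and (4)⇒(1) follows from Proposition 8(a).

To prove (2)⇒(3), suppose that $\Gamma$ has a rayless spanning tree $\mathcal T$. Enumerate the edges of $\Gamma$ as $e_1,e_2,\dots$, and define weights as follows.

- If $e_i\in\mathcal T$, put $b(e_i)=2^{-i}$.
- If $e_i\notin\mathcal T$, put $b(e_i)=2^{-i-1}/\Lambda_i$. Here $\Lambda_i$ is the product of the numbers $3\cdot2^{q+j}$ over the edges $e_j$ of the path in $\mathcal T$ joining the endpoints of $e_i$.

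Take $c\equiv1$. Then $\deg\le1$ and $M\le3\cdot2^q$.

Suppose that $u$ is a positive solution. Applying (2.5) along $\mathcal T$ gives $u(y)^q\le\Lambda_iu(x)^q$ whenever $e_i=\{x,y\}\notin\mathcal T$. The equation at $x$ reads
$$u(x)^q=\sum_y b(x,y)\big(u(y)-u(x)\big)^{\langle q\rangle}.$$
The edges outside $\mathcal T$ contribute at most $\sum_i2^{-i-1}u(x)^q=\frac12u(x)^q$. So every vertex $x$ has a neighbour $y$ in $\mathcal T$ with $u(y)>u(x)$. Iterating produces a ray in $\mathcal T$, a contradiction. ∎

## 5. Proof of Theorem 4

The dichotomy in Theorem 4 is analogous to that between accessible and inaccessible boundary points for the linear fractional Laplacian [BKK]. The proof of (b) uses a Caccioppoli inequality with a tail term, in the spirit of [DCKP].

Put $\theta=N+\alpha$. Constants $C$ do not depend on $k$. Every positive supersolution $u$ on $\mathbb Z^N$ satisfies
$$\sum_y u(y)^q(1+|y|)^{-\theta}<\infty,\tag{5.1}$$
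because $Hu(0)$ is defined.

For $k\ge3$ choose $\chi_k$ with $1_{D_k}\le\chi_k\le1_{\tilde D_k}$ and Lipschitz constant at most $C2^{-k}$. Since $0<\alpha<p$, splitting the sum at $|x-y|=2^k$ gives
$$\sum_y b(x,y)|\chi_k(x)-\chi_k(y)|^p\le C2^{-k\alpha}\qquad(x\in\mathbb Z^N).\tag{5.2}$$

### Proof of (a)

Let $u$ be given by Lemma 5, and suppose that it is not a solution. There is $\sigma>0$ such that, for any $x$ and $z$, we have $b(z,y)\ge\sigma b(x,y)$ for all but finitely many $y$. By (2.9), $Hu(z)\ge\sigma Hu(x)$. Hence $Hu\ge\delta$ everywhere, for some $\delta>0$.

By (2.8) and (5.2),
$$\delta\sum_{D_k}u^{-q}\le h(\chi_k)\le C2^{k(N-\alpha)}(1+\tilde\kappa_k).$$
The Cauchy–Schwarz inequality $|D_k|^2\le\sum_{D_k}u^q\sum_{D_k}u^{-q}$ now gives
$$\frac1{1+\tilde\kappa_k}\le C\,2^{-k\theta}\sum_{D_k}u^q .$$
The right side is summable in $k$ by (5.1). This contradicts the hypothesis. ∎

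### Proof of (b)

If $h$ is critical, Lemma 5 and (2.8) give a positive solution. Conversely, let $u$ be a positive solution. The hypothesis implies that $\kappa_k\to\infty$, that $c>0$ outside a finite set, and that $\sum_{k\ge k_0}1/\kappa_k<\infty$ for large $k_0$. We show that $u\in\ell^p$ and deduce that $h$ is critical.

Define
$$m_k=\Big(2^{-kN}\sum_{D_k}u^p\Big)^{1/p},\qquad E_k=2^{-k\alpha}m_k^q,\qquad J_k=\sum_y\frac{u(y)^q}{(2^k+|y|)^\theta}.$$
Let $\bar m_k$ and $\bar E_k$ be the maxima of $m_j$ and $E_j$ over $|j-k|\le2$. By (5.1) and Hölder's inequality,
$$E_k\le C2^{kN},\qquad J_k\le J_0<\infty,\qquad J_k\le C\sum_j\min\{1,2^{(j-k)\theta}\}E_j .\tag{5.3}$$

**Step 1: a Caccioppoli inequality.** Let $a>t>0$ and apply (2.7) with $\mu^q=t/a$. Since $a-t\le pa(1-\mu)$, we get
$$(a-t)^q(t\xi^p-a\zeta^p)\le p^q\,t\,a^q|\xi-\zeta|^p .$$
The left side is non-positive if $\xi=0$. Green's formula with $\psi=u\chi_k^p$ therefore gives
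$$\sum c\,u^p\chi_k^p\le p^q\sum_{x\in\tilde D_k}\sum_y b(x,y)\,u(x)u(y)^q\,|\chi_k(x)-\chi_k(y)|^p .$$

For $y\in\bigcup_{|j-k|\le2}D_j$, use $u(x)u(y)^q\le u(x)^p+u(y)^p$ and (5.2). For all other $y$, use $b(x,y)\le C(2^k+|y|)^{-\theta}$. After division by $2^{kN}$ we obtain, for large $k$,
$$\kappa_k2^{-k\alpha}m_k^p\le C2^{-k\alpha}\bar m_k^p+C\bar m_kJ_k .$$
Multiplying by $2^{-k\alpha/q}/\kappa_k$ and raising to the power $q/p$ yields
$$E_k\le C\kappa_k^{-q/p}\bar E_k+C\bar E_k^{1/p}(J_k/\kappa_k)^{q/p}.$$

Put $\varepsilon=4^{-\theta}/20$. By Young's inequality and $\kappa_k\to\infty$, there is $k_0$ such that $E_k\le\varepsilon\bar E_k+CJ_k/\kappa_k$ for $k\ge k_0$. Hence, for any positive weights with $2^{-\theta}\le\omega_{k+1}/\omega_k\le2^\theta$,
$$\sum_{k\ge k_0}\omega_kE_k\le\frac14\sum_{j\ge0}\omega_jE_j+C\sum_{k\ge k_0}\frac{\omega_kJ_k}{\kappa_k}.\tag{5.4}$$
The constant does not depend on the weights, and it does not change when $k_0$ is increased.

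**Step 2: decay.** First take $\omega_k=\min\{1,2^{(n-k)\theta}\}$. By (5.3) and $\theta>N$, the sum $\sum\omega_kE_k$ is finite, and the last term of (5.4) is bounded uniformly in $n$. Absorbing the first term on the right and letting $n\to\infty$ gives $\sum E_k<\infty$.

Next take $\omega_k=2^{\theta\min\{k,n\}}$, so that $\sum\omega_kE_k$ is again finite. We have $\omega_k\min\{1,2^{(j-k)\theta}\}\le\omega_j$. Thus (5.3) gives $\omega_kJ_k\le C\sum_j\omega_jE_j$.

Increase $k_0$, independently of $n$, until the last term of (5.4) is at most $\frac14\sum_j\omega_jE_j$. Then
$$\sum_k\omega_kE_k\le2\sum_{k<k_0}2^{k\theta}E_k .$$
Letting $n\to\infty$ gives $E_k\le C2^{-k\theta}$. Equivalently, $\sum_{D_k}u^p\le C2^{-kN/q}$. So $u\in\ell^p$.

**Step 3: criticality.** By (2.6) and (2.2), every finite $K$ satisfies
$$h(u1_K)\le\sum_{x\in K}\sum_{y\notin K}b(x,y)\big(2u(x)^p+u(y)^p\big).$$
Since $\deg$ is bounded and $u\in\ell^p$, the right side tends to $0$ as $K\uparrow\mathbb Z^N$, by dominated convergence. So if $w\ge0$ satisfies $h(\varphi)\ge\sum w|\varphi|^p$ on $C_c(\mathbb Z^N)$, then $\sum wu^p=0$, and $w=0$. Thus $h$ is critical. ∎
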